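\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Rigidity of highly connected symmetric frameworks\\ by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaszanitzky and Schulze showed that mixed-connectivity guarantees forced or incidental symmetric rigidity for many point groups in the plane. Their proof rests on Laman-type characterisations for these groups. We give a short self-contained proof that needs no such characterisation: it estimates the transcendence degree of a non-trivial motion in two ways. It also extends the forced symmetric theorem to all dihedral groups, and the incidental theorem to rotations of every odd order.
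\end{abstract}

\noindent {\em Key words}: infinitesimal rigidity; point group; mixed-connectivity; transcendence degree.

\section{Introduction}

A \emph{framework} $(\tilde G,p)$ in the plane consists of a finite simple graph $\tilde G=(\tilde V,\tilde E)$ and distinct points $p_v\in\R^2$, one for each vertex. Velocities $u_v$ form an \emph{(infinitesimal) motion} if
\begin{equation}\label{eq:motion}
\langle p_v-p_w,\,u_v-u_w\rangle=0
\end{equation}
for every edge $vw$. A \emph{twist} is a map $m(x)=aJx+b$, where $J$ is the rotation by a right angle, $a$ is a scalar and $b$ is a vector. A motion is \emph{trivial} if there is a twist $m$ with $u_v=m(p_v)$ for all $v$. A framework with no other motions is \emph{infinitesimally rigid}.

Generic rigidity in the plane is described by Laman's theorem \cite{La}. From the associated rank formula, Lov\'asz and Yemini \cite{LY} deduced that $6$-connected graphs are rigid, and Jackson and Jord\'an \cite{JJ} weakened the hypothesis to $6$-mixed-connectivity.

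For a symmetric framework one can ask about symmetric motions only (forced symmetry) or about all motions (incidental symmetry). In the forced setting, Laman-type theorems are known for reflections, rotations and the dihedral groups $\C_{kv}$ with $k$ odd \cite{JKT,MT}. In the incidental setting they are known for groups of order two and three \cite{ST}, and for some further rotation groups, including those of odd order below $1000$ \cite{Ik,LS}. Kaszanitzky and Schulze \cite{KS} used these theorems to extend the result of Jackson and Jord\'an to symmetric frameworks. They start from the rank formula of a count matroid on the quotient gain graph, lift an edge partition to a cover of $\tilde G$, and estimate that cover. We know of no other proof of their results.

Here we prove them directly, without gain graphs, matroids or any Laman-type theorem. Suppose that there are $n$ vertex orbits and that $u$ is a non-trivial symmetric motion. The positions contain $2n$ independent parameters, and the scale of $u$ supplies one more. We reveal the positions and velocities in a random order and count the new parameters at each step. Connectivity makes the expected total at most $2n$, which is a contradiction.

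Three ideas are borrowed. The random order comes from Vill\'anyi's proof that $d(d+1)$-connected graphs are rigid in $\R^d$ \cite{Vi}, and Lemma~\ref{lem:cost}(d) replaces his use of Henneberg extensions. Studying rigidity through the dimension of a variety of pairs of configurations is close to the approach of Raz \cite{Ra}. The cut around a rigid part in Lemma~\ref{lem:cut} adapts the one used in \cite{LY,JJ,KS}. No result from these papers is assumed.

Section~\ref{sec:sym} fixes terminology and Section~\ref{sec:results} states the theorems. Section~\ref{sec:bodies} extracts one inequality from the connectivity hypothesis. Section~\ref{sec:proofs} carries out the count. The main theorem, on forced symmetry, is complete at the end of Section~\ref{sec:forced}, and the two subsections after it treat incidental symmetry.

\section{Symmetric frameworks and their motions}\label{sec:sym}

\subsection{Symmetric graphs and frameworks}

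Let $\Gamma$ be a finite subgroup of $O(2)$, that is, a reflection group $\C_s$, a rotation group $\C_k$, or a dihedral group $\C_{kv}$ of order $2k$. Throughout, $\Gamma$ acts on $\tilde G$ by automorphisms, freely on the vertices, and $p_{\gamma v}=\gamma p_v$. The \emph{quotient graph} $G$ has one vertex for each vertex orbit and one edge for each edge orbit. We write $n$ for its number of vertices. An edge of $\tilde G$ is \emph{fixed} if a group element exchanges its ends.

Let $K\subset\CC$ be the algebraic closure of the field generated by the entries of the matrices in $\Gamma$. The framework is \emph{$\Gamma$-generic} if the $2n$ coordinates of a set of orbit representatives are algebraically independent over $K$. In that case no three points $p_v$ are collinear: either they lie in one orbit, and hence on a circle, or one of them is generic over the other two.

\subsection{Forced and incidental symmetry}

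We allow complex velocities and twists, extending $\langle\cdot,\cdot\rangle$ bilinearly. Given a homomorphism $\chi:\Gamma\to\CC^*$, a motion is \emph{$\chi$-symmetric} if
\[
u_{\gamma v}=\chi(\gamma)\,\gamma u_v\qquad(\gamma\in\Gamma,\ v\in\tilde V).
\]
The framework is \emph{$\Gamma$-symmetric infinitesimally rigid} if every real motion that is $\chi$-symmetric for $\chi=1$ is trivial. The group acts linearly on the space of motions. So if $\Gamma$ is cyclic, every motion is a sum of $\chi$-symmetric ones, and infinitesimal rigidity can be checked one $\chi$ at a time, as in \cite{ST}.

\section{Connectivity conditions for rigidity}\label{sec:results}

A graph is \emph{$r$-mixed-connected} if it stays connected after the deletion of any vertex set $W$ and edge set $F$ with $2|W|+|F|<r$. Our main theorem concerns forced symmetry.

\begin{thm}\label{thm:forced}
Let $\Gamma$ be any finite subgroup of $O(2)$, and let $(\tilde G,p)$ be $\Gamma$-generic. Assume that $\tilde G$ is $6$-mixed-connected and, if $|\Gamma|\ge6$, that $G$ is $2$-edge-connected. Then $(\tilde G,p)$ is $\Gamma$-symmetric infinitesimally rigid.
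\end{thm}

For $\C_s$, $\C_k$ and $\C_{(2k+1)v}$ this is \cite[Theorem 3.1]{KS}, where examples show that neither hypothesis can be relaxed. The groups $\C_{(2k)v}$ were left open there. The same count gives the two results on incidental symmetry.

\begin{thm}\label{thm:two}
Let $\Gamma$ be $\C_s$ or $\C_2$, and let $(\tilde G,p)$ be $\Gamma$-generic. If the non-fixed edges form a $7$-mixed-connected graph on $\tilde V$, then $(\tilde G,p)$ is infinitesimally rigid.
\end{thm}

\begin{thm}\label{thm:odd}
Let $\Gamma=\C_k$ with $k\ge3$ odd. Under the hypotheses of Theorem~\ref{thm:forced}, $(\tilde G,p)$ is infinitesimally rigid.
\end{thm}

Theorem~\ref{thm:two} is \cite[Theorem 3.2]{KS}. For $k<1000$, Theorem~\ref{thm:odd} is \cite[Corollary 3.3 and Theorem 3.4]{KS}.

\section{Mixed-connectivity and the bodies of a motion}\label{sec:bodies}

Suppose that one of the theorems fails. For Theorem~\ref{thm:two}, first delete the fixed edges. We then have a non-trivial $\chi$-symmetric motion $u$ in one of three cases:
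\begin{itemize}
\item[(F)] $\chi=1$, $u$ is real, and the hypotheses of Theorem~\ref{thm:forced} hold;
\item[(A)] $|\Gamma|=2$, $\chi\ne1$, and $\tilde G$ is $7$-mixed-connected and has no fixed edges;
\item[(O)] the hypotheses of Theorem~\ref{thm:odd} hold.
\end{itemize}
Only (F) is needed for Theorem~\ref{thm:forced}. In each case, every vertex has degree at least $6$.

For a twist $m$, call the set $X=\{v:u_v=m(p_v)\}$ a \emph{body} if $|X|\ge2$. A non-zero twist vanishes at no more than one point. Hence $X$ determines $m=m_X$, and two bodies share at most one vertex. Two vertices lie in a common body exactly when they satisfy \eqref{eq:motion}, so every edge lies in a body. Since $u$ is non-trivial, $\tilde V$ is not a body.

The group acts on twists by $(\gamma m)(x)=\chi(\gamma)\gamma\,m(\gamma^{-1}x)$, and it permutes the bodies with $m_{\gamma X}=\gamma m_X$. An element $\gamma\ne1$ acts on the $3$-dimensional space of twists with eigenvalues $\chi(\gamma)$, $\chi(\gamma)\zeta$, $\chi(\gamma)\bar\zeta$. Here $\zeta=e^{i\theta}$ for a rotation by $\theta$, and $\zeta=-1$ for a reflection. The stabiliser $\Gamma_X$ of $X$ fixes $m_X$, so $m_X$ lies in a subspace defined over $K$ of dimension at most
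\[
t_X=\begin{cases}3&\text{if $\Gamma_X$ is trivial,}\\
1&\text{if $\Gamma_X$ is non-trivial, in cases (F) and (O),}\\
2&\text{if $\Gamma_X$ is non-trivial, in case (A).}\end{cases}
\]

Call $X$ \emph{large} if $|X|\ge t_X|\Gamma_X|$. Since $|\Gamma_X|$ divides $|X|$, every body with $|X|\ge3$ or $t_X=1$ is large. A vertex is a \emph{pin} if it lies in at least two large bodies, and \emph{loose} if it lies in none. If $v$ lies in exactly one large body, let $d_v$ be the smaller of $2$ and the number of neighbours of $v$ outside that body.

For a large body $X$, let $k_X$ be the number of $\Gamma_X$-orbits of pins in $X$, and let $X^\circ$ be a set of representatives of the other $\Gamma_X$-orbits in $X$.

\begin{lem}\label{lem:cut}
Every large body $X$ satisfies $\;2k_X+\sum_{v\in X^\circ}d_v\ge 2t_X$.
\end{lem}

\begin{proof}
Denote the left side by $h$. Let $W$ consist of the pins in $X$ and the vertices of $X$ with $d_v=2$. Let $F$ be the set of edges from $X\setminus W$ to $\tilde V\setminus X$. Then $h|\Gamma_X|=2|W|+|F|$. If $W=X$, we are done because $X$ is large. Otherwise deleting $W$ and $F$ disconnects $\tilde G$, so $h|\Gamma_X|\ge6$, and $h|\Gamma_X|\geq 7$ in case (A). This gives $h\ge2t_X$ unless $t_X=h=1$ and $|\Gamma_X|\ge6$.

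In that event $X$ has no pins, so distinct translates of $X$ are disjoint. Moreover, the edges leaving $X$ form the $\Gamma_X$-orbit of a single edge $vy$ with $v\in X$. If $y$ lies in no translate of $X$, this edge gives a bridge of $G$, contrary to hypothesis. If $\gamma y\in X$, then the edge $\gamma(vy)$ also leaves $X$, so some element of $\Gamma_X\gamma$ exchanges $v$ and $y$. The body containing $vy$ then has a non-trivial stabiliser and is large. This makes $v$ a pin, a contradiction.
\end{proof}

\begin{rem}
Theorems 5.1 and 5.3 of \cite{KS} assume only gain-mixed-connectivity. As used there, this bounds $2|W|+|F|$ only for \emph{symmetric} separations, which cut off one component of a graph obtained from $\tilde G$ by deleting whole vertex orbits and edge orbits. Our proof needs no more. For the degree bound, the component is a single vertex. In Lemma~\ref{lem:cut}, take a component of $\tilde G[X\setminus W]$. As it has no pins, it is also a component of $\tilde G-\Gamma W-\Gamma F$, and the separation that cuts it off is contained in $(W,F)$.
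\end{rem}

\section{Proofs of the rigidity theorems}\label{sec:proofs}

\subsection{Counting parameters}

The field $K(p)$ is countable and $u\ne0$. After multiplying $u$ by a suitable real number, we may assume that one of its coordinates is transcendental over $K(p)$. Thus
\begin{equation}\label{eq:lower}
\operatorname{trdeg}_K K(p,u)\ge 2n+1.
\end{equation}

We build up this field in steps. At each stage there is an algebraically closed field $L\subset\CC$ of \emph{known} numbers, initially $K$. The \emph{cost} of a tuple is its transcendence degree over $L$. To \emph{reveal} the tuple is to adjoin it to $L$ and take the algebraic closure. Costs of successive steps add up, and revealing something first can only increase the total needed to reach a given tuple.

The cost of a vertex $v$ means the cost of $(p_v,u_v)$, and $c_X$ denotes the cost of the coefficients of $m_X$. Once a vertex or a twist is known, so are all its images under $\Gamma$. Write $x_+=\max(x,0)$.

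\begin{lem}\label{lem:cost}
The following hold at every stage.
\begin{enumerate}
\item[(a)] $c_X\le t_X$. If the value of $m_X$ is known at one known point, then $c_X\le1$. If it is known at two, then $c_X=0$.
\item[(b)] If $v\in X$, $c_X=0$, and $v$ has $j$ known neighbours outside $X$, then $v$ costs at most $(2-j)_+$.
\item[(c)] If $v$ lies in distinct bodies $X$ and $Y$, then $v$ costs at most $\min(2,c_X)+\min(2,c_Y)$.
\item[(d)] A loose vertex with $j$ known neighbours costs at most $1+(3-j)_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the choice of $t_X$ and the formula $m(x)=aJx+b$.

(b) As $u_v=m_X(p_v)$, it suffices to locate $p_v$. For a neighbour $y\notin X$, equation \eqref{eq:motion} becomes
\[
\langle p_v-p_y,\;m_X(p_y)-u_y\rangle=0,\qquad\text{where } m_X(p_y)\ne u_y .
\]
So each known such neighbour puts $p_v$ on a known line through $p_y$. Two of these lines are distinct, because no three vertices are collinear.

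(c) The point $p_v$ is the unique zero of $m_X-m_Y$, so $v$ costs at most $c_X+c_Y$. By (b) it also costs at most $c_X+2$ and at most $2+c_Y$, and it never costs more than $4$.

(d) For $j=0$ the bound is $4$. Otherwise, a known neighbour $y$ forms a body $\{v,y\}$ with the loose vertex $v$. Reveal its twist, at cost at most $1$, and apply (b) to the other $j-1$ neighbours.
\end{proof}

We now choose the order of revealing. The \emph{marks} of a large body $X$ are its $k_X$ orbits of pins, together with $(t_X-k_X)_+$ \emph{auxiliary marks}. These are distinct rational points $q$ with trivial stabiliser in $\Gamma$, and revealing one means revealing $m_X(q)$. We choose them for one body in each $\Gamma$-orbit and carry them to the other bodies by the action. Thus $X$ has at least $t_X$ marks. By Lemma~\ref{lem:cost}(a), any two marks determine $m_X$. If $\Gamma_X$ is non-trivial, one mark suffices, since it gives $m_X$ on a whole $\Gamma_X$-orbit of points.

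Put the $n$ vertex orbits and the chosen auxiliary marks in a uniformly random order. In the first round, reveal the pins and auxiliary marks in this order. The twists of all large bodies are then known. In the second round, reveal the remaining vertices in this order. Each item is charged its cost at the moment it is revealed.

Give a vertex $v$ the \emph{budget} $2-d_v/2$ if it lies in exactly one large body, and $2$ otherwise. Call $v$ \emph{plain} if every body that contains $v$ and another vertex $\gamma v$ is fixed by $\gamma$.

\begin{lem}\label{lem:mean}
An auxiliary mark has expected cost at most $1$. The expected cost of a plain vertex is at most its budget, unless the vertex is loose and has at least four neighbours in one orbit.
\end{lem}

\begin{proof}
Suppose that a mark of $X$ is about to be revealed, and that it is auxiliary or consists of plain pins. The other marks of $X$ belong to other items, so each has already been revealed with probability $1/2$. We claim that
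\begin{equation}\label{eq:mark}
\E\min(2,c_X)\le1 .
\end{equation}
If $t_X=1$, this is clear. If $t_X=2$, there is another mark, and once it is revealed $c_X=0$. If $t_X=3$, fix two other marks. When $j$ of them have been revealed, $\min(2,c_X)\le2-j$, and $\E j=1$. This proves \eqref{eq:mark}.

An auxiliary mark costs at most $\min(2,c_X)$, so its expected cost is at most $1$. A plain pin has expected cost at most $2$, by Lemma~\ref{lem:cost}(c) applied to any two of its large bodies.

Now let $v$ be plain and not a pin. Every neighbour that precedes $v$ in the order is known when $v$ is reached. An edge from $v$ to its own orbit lies in a large body (in case (A) there is no such edge). So if $v$ lies in one large body $X$, its neighbours outside $X$ belong to other orbits, and each precedes $v$ with probability $1/2$. Applying Lemma~\ref{lem:cost}(b) to $d_v$ of them gives expected cost at most $2-d_v/2$.

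Finally let $v$ be loose, with at most three neighbours in each orbit. None is in the orbit of $v$. Choose six neighbours, and let $j$ of them precede $v$. By Lemma~\ref{lem:cost}(d) it suffices to show that $\E(3-j)_+\le1$. If the six form three pairs in three orbits, then $j$ is uniform on $\{0,2,4,6\}$ and the expectation is $1$. Otherwise they split into two triples such that no orbit meets both. Write $j=j_1+j_2$ accordingly. Then
\[
(3-j)_+\le\tfrac13(3-j_1)(3-j_2).
\]
The product counts the pairs, with one vertex from each triple, in which both vertices follow $v$. Each of the nine pairs is counted with probability $1/3$, so the right side has expectation $1$.
\end{proof}

\begin{lem}\label{lem:over}
Some vertex has expected cost greater than its budget.
\end{lem}

\begin{proof}
Suppose not. In every order, the costs add up to $\operatorname{trdeg}_KK(p,u)$. Let $X$ run over representatives of the $\Gamma$-orbits of large bodies. The sets $X^\circ$ together represent, once each, the vertex orbits that lie in exactly one large body. Taking expectations and using Lemma~\ref{lem:cut}, we obtain
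\[
\operatorname{trdeg}_KK(p,u)\le 2n+\sum_X\Bigl((t_X-k_X)_+-\frac12\sum_{v\in X^\circ}d_v\Bigr)\le2n .
\]
This contradicts \eqref{eq:lower}.
\end{proof}

It remains to examine the exceptions allowed by Lemma~\ref{lem:mean}. They involve only one or two orbits at a time.

\subsection{Forced symmetry}\label{sec:forced}

\begin{lem}\label{lem:forced}
In case (F) every vertex is plain. If a loose vertex has at least four neighbours in one orbit, then $\Gamma$ contains the half-turn and a reflection $s$, and these neighbours are located at $\pm p_w$ and $\pm sp_w$ for some $w$.
\end{lem}

\begin{proof}
Let $v\neq\gamma v$ lie in a body $X$. If $\gamma$ is a reflection, then $\gamma X$ contains both vertices, so $\gamma X=X$. If $\gamma$ is a rotation, then \eqref{eq:motion} reduces to $\langle p_v,u_v\rangle=0$. So $m_X(x)=aJx$ for some $a$, and again $\gamma X=X$.

Now let the loose vertex $v$ have at least four neighbours in the orbit of $w$, which is therefore not its own orbit. Identify $\R^2$ with $\CC$ and put $A=u_w/p_w$. Then $u_y=Ap_y$ for the images $y$ of $w$ under rotations, and $u_y=\bar Ap_y$ for the images under reflections. For neighbours of these two kinds, \eqref{eq:motion} reads
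\[
\langle p_y,\xi\rangle=\kappa\qquad\text{and}\qquad\langle p_y,\xi'\rangle=\kappa
\]
respectively, where $\xi=u_v+\bar Ap_v$, $\xi'=u_v+Ap_v$ and $\kappa=\langle p_v,u_v\rangle+\langle p_w,u_w\rangle$.

Choose $w$ so that at least two neighbours are of the first kind. If $\xi=0$, then $0=\kappa=(|p_w|^2-|p_v|^2)\operatorname{Re}A$, so $A$ is imaginary. The twist $x\mapsto Ax$ then agrees with $u$ at $v$ and at these two neighbours, which is impossible as $v$ is loose. Thus $\xi\ne0$, and the neighbours of the first kind lie on a line. So there are exactly two of them. By the same argument $\xi'\ne0$, and exactly two neighbours are of the second kind.

Suppose that $\kappa\ne0$. The vectors $\xi/\kappa$ and $\xi'/\kappa$ are determined by the two lines, so they are distinct and have coordinates in $K(p_w)$. Their difference $(\bar A-A)p_v/\kappa$ is orthogonal to $p_v$, contradicting genericity. Hence $\kappa=0$, and both lines pass through the origin. The four neighbours therefore form two antipodal pairs, as claimed.
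\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
If $\Gamma$ is $\C_s$, $\C_k$ or $\C_{(2k+1)v}$, then Lemmas~\ref{lem:mean} and~\ref{lem:forced} show that every vertex keeps within its budget. This contradicts Lemma~\ref{lem:over}, and proves the theorem for all the groups treated in \cite{KS}.

For $\C_{(2k)v}$ we must also consider a loose vertex $v$ with neighbours at $\pm p_w,\pm sp_w$. (This is Bottema's mechanism; see \cite{JKT}.) Take the mirror of $s$ as a coordinate axis, and let $S$ be the diagonal matrix with $u_w=Sp_w$. The four edges give
\[
u_v=-Sp_v,\qquad \langle p_v,Sp_v\rangle=\langle p_w,Sp_w\rangle=:c,
\]
and $S\ne0$ because $v$ is loose. The conic $Q=\{x:\langle x,Sx\rangle=c\}$ is the unique conic of the form $\alpha x_1^2+\beta x_2^2=c'$ through the generic points $p_v$ and $p_w$. So it is non-degenerate and contains no vertex of a third orbit. Any further neighbour $y$ of $v$ lies in a third orbit and gives
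\[
\langle p_v,\,Sp_y-u_y\rangle=c-\langle p_y,u_y\rangle .
\]
This puts $p_v$ on a line, since $Sp_y=u_y$ would force $p_y\in Q$. Hence $v$ costs at most $1$ when $w$ is known, and nothing when $w$ and $y$ are both known.

Fix two further neighbours of $v$, and pair each order with its reverse. In the order in which $w$ precedes $v$, let $j$ of the two precede $v$. There $v$ costs at most $(1-j)_+$. In the reverse order it costs at most $2+j$, by Lemma~\ref{lem:cost}(d). The sum is at most $4$, so $v$ also keeps within its budget.
\end{proof}

\subsection{Incidental symmetry: reflections and half-turns}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Case (F) has been excluded, so we are in case (A). A body containing $v$ and $\gamma v\neq v$ shares both with its image under $\gamma$, so every vertex is plain. No orbit has four vertices. Now Lemma~\ref{lem:mean} contradicts Lemma~\ref{lem:over}.
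\end{proof}

\subsection{Incidental symmetry: rotations of odd order}

Assume (O). Identify $\Gamma$ with the group of $k$-th roots of unity $\zeta$, and abbreviate $\chi(\zeta)$ to $\chi$. In the coordinates $(z,z')=(x_1+ix_2,\,x_1-ix_2)$ we have $p_v=(z_v,\bar z_v)$. A twist has the form $(az+b,\,-az'+b')$, and $\zeta$ acts on it by $(a,b,b')\mapsto(\chi a,\chi\zeta b,\chi\bar\zeta b')$.

For vertices $v,w$, write $u_v=(Az_v,A'\bar z_v)$, $u_w=(Bz_w,B'\bar z_w)$, $\rho=z_w/z_v$ and $\rho'=\bar\rho$. Then $v$ and $\zeta w\neq v$ lie in a common body if and only if
\begin{equation}\label{eq:pair}
\frac{A-\chi\zeta\rho B}{1-\zeta\rho}=\frac{\chi\rho'B'-\zeta A'}{\zeta-\rho'},
\end{equation}
and the common value is the coefficient $a$ of that body. For $w=v$ this becomes
\begin{equation}\label{eq:loop}
(1-\chi\zeta)A=(\zeta-\chi)A',
\end{equation}
which is unchanged when $\zeta$ is inverted. The next lemma uses a standard device for equations in roots of unity.

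\begin{lem}\label{lem:galois}
Let $(A,A')\ne0$, and suppose that \eqref{eq:loop} has three distinct solutions $\zeta\ne1$. Then one of the following holds for all its solutions: $A=0$ and $\chi=\zeta$; or $A'=0$ and $\chi=\bar\zeta$; or $A=-A'$ and $\chi=1$.
\end{lem}

\begin{proof}
We may assume that $AA'\ne0$. Each solution $\zeta\neq1$ then satisfies $r:=A'/A=(1-\chi\zeta)/(\zeta-\chi)$. Since $k$ is odd, squaring the $k$-th roots of unity defines an automorphism $\sigma$ of the field they generate. Hence $r':=\sigma(r)/r=(1+\chi\zeta)/(\zeta+\chi)$, and so
\[
(r'+r)\zeta+(r'-r)\chi=2 .
\]
If $r'+r\ne0$, then three distinct points $(r'+r)\zeta$ lie both on a circle with centre $0$ and on a circle with centre $2$, which is impossible. So $\chi$ has the same value at all solutions $\zeta\ne1$. These are closed under inversion, so the value is $1$, and $r=-1$.
\end{proof}

\begin{lem}\label{lem:bundle}
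In case (O), a loose vertex has at most three neighbours in any other orbit.
\end{lem}

\begin{proof}
Suppose that $v$ has neighbours $\zeta_1w,\dots,\zeta_4w$ with $\zeta_1=1$. Clearing denominators in \eqref{eq:pair} gives four linear equations in $A,A',B,B'$. These numbers are not all zero, as $v$ is loose. So the determinant vanishes, and by genericity it vanishes identically in $\rho,\rho'$.

At $\rho=1$, the first equation is $(1-\rho')(A-B)=0$. Cancel $1-\rho'$ and then put $\rho'=1$. This shows that the equation $A=B$ and the three equations
\begin{equation}\label{eq:three}
(A-\zeta A')+\chi(B'-\zeta B)=0\qquad(\zeta=\zeta_2,\zeta_3,\zeta_4)
\end{equation}
are linearly dependent. The same holds with $A'=B'$ in place of $A=B$.

If the equations \eqref{eq:three} are independent, they therefore have a non-zero solution with $A=B$ and $A'=B'$. This solves \eqref{eq:loop}, so Lemma~\ref{lem:galois} applies. If they are dependent, with coefficients $(\lambda_j)$, then both $(\lambda_j)$ and $(\lambda_j\chi(\zeta_j))$ annihilate $(1,1,1)$ and $(\zeta_2,\zeta_3,\zeta_4)$. Such a non-zero vector is unique up to scale and has no zero entry. In either case, $\chi$ is constant on $\zeta_2,\zeta_3,\zeta_4$, or $\chi=\zeta^e$ on all four $\zeta_j$ for some $e=\pm1$.

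Return to the actual values of $A,A',B,B',\rho,\rho'$. Substitute the constant, or $\zeta^e$, for $\chi$ in \eqref{eq:pair}, and regard $\zeta$ as a variable. Clearing denominators gives an equation of degree at most two with three roots, or of degree at most three with four roots. So \eqref{eq:pair} is an identity in $\zeta$. One side is linear-fractional, and its only possible pole, $1/\rho$ or $\rho'$, is not a pole of the other side. Hence both sides are constant. Three edges at $v$ thus have the same coefficient $a$ and lie in one body, so $v$ is not loose.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Lemmas~\ref{lem:mean}, \ref{lem:over} and~\ref{lem:bundle}, it suffices to show that a vertex $v$ that is not plain keeps within its budget. Let $v$ and $\zeta v$ lie in a body $Z\ne\zeta Z$.

Suppose that \eqref{eq:loop} had three solutions other than $1$. By Lemma~\ref{lem:galois} (or because $u_v=0$), $u_v$ would be the value at $p_v$ of a translation or a rotation about the origin that is fixed by $\zeta$. This twist would be $m_Z$, a contradiction. So $\zeta v$ and $\zeta^{-1}v$ are the only vertices in the orbit of $v$ that share a body with it. The body $Z$ contains only the first of them, and $t_Z=3$.

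If $Z$ is large, then $v$ is a pin lying in $Z$ and $\zeta^{-1}Z$, so it costs at most $c_Z$. Some mark of $Z$ is outside the orbit of $v$, and it precedes $v$ with probability $1/2$. The expected cost is at most $(3+1)/2=2$.

So let $Z=\{v,\zeta v\}$. No large body through $v$ contains another vertex of its orbit. If $v$ is a pin, the proof of \eqref{eq:mark} therefore applies unchanged, and the expected cost is at most $2$.

For the remaining cases, let $X$ be a body containing $v$ but not $\zeta v$, with coefficients $a,b,b'$. Substituting $u_v=m_X(p_v)$ in \eqref{eq:loop} puts $p_v$ on the curve
\[
(1+\zeta)(1-\chi)a\,zz'+(1-\chi\zeta)b\,z'+(\chi-\zeta)b'z=0 .
\]
The coefficients are not all zero, since $\zeta$ does not fix $m_X$. The curve contains no real line that misses the origin. In particular, it contains no line from $p_v$ to a vertex of another orbit. So, as in Lemma~\ref{lem:cost}(b), once $m_X$ is known $v$ costs at most $1$. It costs nothing if it also has a known neighbour outside $X$.

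If $v$ lies in exactly one large body, it thus costs at most $1\le2-d_v/2$. If $v$ is loose, choose two neighbours in other orbits, and let $j$ of them precede $v$. For $j=0$, the cost is at most $3$ by \eqref{eq:loop}. For $j\ge1$, reveal the twist of the edge to a known neighbour, at cost at most $1$, and apply the previous paragraph. In all cases $v$ costs at most $3-j$, which has expectation $2$.
\end{proof}

\section{Further work}

Theorem~\ref{thm:odd} fails for rotations of even order, however high the connectivity. Place $K_{m,m}$ on a regular $2m$-gon with the two classes alternating. This framework is $\C_{2m}$-generic, and taking $u_v=p_v$ on one class and $u_v=-p_v$ on the other gives a non-trivial motion, as for any bipartite framework on a circle \cite{BR}. It would be interesting to know whether such examples can have more than one vertex orbit.

We have not treated incidental dihedral symmetry, where two-dimensional representations occur and the group need not permute the bodies of a single motion. Since the count does not depend on a combinatorial characterisation of rigidity, it may also be useful for periodic frameworks and in higher dimensions.

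\end{document}
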